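\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\In}[1]{\mathcal{I}#1}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ing}{\square_{AB,CD}}
\newcommand{\lon}{\mskip1mu{:}\mskip1mu}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Essentially Conditional Information Inequalities\\ from Three Biased Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaced and Romashchenko proved that eight conditional inequalities for Shannon
entropy cannot be turned into unconditional ones by adding multiples of their
constraints. Their proof examines five families of distributions, each with its
own asymptotic expansion. We give a proof in which every random variable is
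built from three independent biased bits by at most one AND or OR, and every
estimate comes from one elementary lemma about a rare event. No series expansion
is needed. The argument also covers an inequality of Studen\'y, for which the
known example was found by computer search.
\end{abstract}

\section{Introduction}

The entropies of jointly distributed random variables obey many linear
inequalities. Some of them, such as $I(A\lon B)\ge0$, are true for every
distribution. Others are \emph{conditional}: they are claimed only when certain
information quantities vanish. A well-known example is due to Zhang and
Yeung~\cite{ZY97}:
\begin{equation}\label{eq:zy}
I(A\lon B|C)=I(A\lon B)=0\ \Ra\ I(C\lon D)\le I(C\lon D|A)+I(C\lon D|B).
\end{equation}
One might hope to explain~\eqref{eq:zy} by an inequality of the form
\[
I(C\lon D)\le I(C\lon D|A)+I(C\lon D|B)+\lambda_1I(A\lon B|C)+\lambda_2I(A\lon B)
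\]
valid for all distributions. Kaced and Romashchenko~\cite{KR11,KR13} showed that
no such $\lambda_1,\lambda_2$ exist, and called~\eqref{eq:zy} \emph{essentially
conditional}. The main theorem of~\cite{KR13} (Theorem~3 there) establishes this
property for eight inequalities. Two of these cases also explain the theorem of
Mat\'u\v{s}~\cite{Matus07} that the cone of almost entropic points is not
polyhedral, see~\cite[Section~VI]{KR13}.

The proof in~\cite{KR13} reduces the eight cases to five. Each of the five gets
its own table of probabilities depending on a parameter, and the information
quantities are expanded in that parameter, in one case up to the third order.
For two cases there is an alternative proof with lines and parabolas over a
finite field. Later work on this question also relies on series expansions.
Boege~\cite{Boege} treated a further inequality, due to
Studen\'y~\cite{Studeny}, with a family found by random sampling. Boege and
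Bouthat~\cite{BB} treated one of the original cases with a Gaussian family found
by computer algebra. Bounds in the opposite direction, which limit the violation
when the constraints are small, are studied in~\cite{MR,Csirmaz}.

We prove the whole theorem on one probability space. Take independent bits
$X,Y,Z$, each equal to $1$ with a small probability~$\eps$, and let $(A,B,C,D)$
be one of the quadruples
\[
(X,\ Y,\ X\wedge Y,\ X\vee Y)
\qquad\text{and}\qquad
(X\wedge Y,\ Z,\ X\vee Z,\ Y\vee Z).
\]
Both contain the bit $X\wedge Y$, which equals $1$ with probability $\eps^2$,
and they work for the same reason. A first observation that raises this
probability from $\eps^2$ to the order of $\eps$ carries information about
$\eps^2\ln(1/\eps)$. A second observation that leaves it at the order of $\eps$
adds only $O(\eps^2)$. We will see that the conclusion of each inequality fails
by an amount of the first kind, while its constraints fail by amounts of the
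second kind.

\emph{Historical remarks:} With unbiased bits, the first quadruple is the
classical ``ringing bells'' counterexample to Ingleton's inequality; see,
e.g.,~\cite[Section~2]{CC}. Up to renaming of values, its four atoms also
support the distributions in Claims~2, 3 and~5 of~\cite{KR13}, with other
weights. The idea of winning by a logarithmic factor appears in Claim~2
of~\cite{KR13} and in~\cite{Boege}. Our contribution is the choice of weights
that makes the first quadruple serve several inequalities at once, the second
quadruple (which we have not met elsewhere), and the reduction of all cases to
one estimate.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and lists the inequalities.
Section~\ref{sec:main} states and proves the theorem, using only the definition
of entropy and the chain rule. That the listed inequalities are true is a
separate, known fact, which plays no role in Section~\ref{sec:main}. We recall
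its proof in the Appendix to keep the paper self-contained.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Random variables have finite range. Logarithms are natural (the base only
rescales all entropies), and $0\ln(1/0)=0$. As in~\cite{Matus07,KR13}, the
Ingleton expression is denoted by
\[
\ing:=I(C\lon D|A)+I(C\lon D|B)+I(A\lon B)-I(C\lon D).
\]
It does not change when $A$ and $B$ are exchanged. The two chain rule expansions
of $I(C\lon A,D)$ show that $I(C\lon D|A)-I(C\lon D)=I(A\lon C|D)-I(A\lon C)$,
so we also have
\begin{equation}\label{eq:mask}
\ing=I(A\lon C|D)+I(C\lon D|B)+I(A\lon B)-I(A\lon C).
\end{equation}

\subsection{The conditional inequalities}

\begin{definition}[\cite{KR13}]
Let $\alpha,\beta_1,\dots,\beta_m$ be linear combinations of joint entropies
such that every distribution satisfies
\[
\beta_1=\dots=\beta_m=0\ \Ra\ \alpha\ge0 .
\]
This implication is \emph{essentially conditional} if for all reals
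$\lambda_1,\dots,\lambda_m$ there is a distribution with
$\alpha+\sum_i\lambda_i\beta_i<0$.
\end{definition}

We keep the labels of~\cite{KR13}. Five of the inequalities involve four
variables:
\[
\begin{array}{lrcl}
(\In1)  & I(A\lon B|C)=I(A\lon B)=0   &\Ra& \ing\ge0,\\[2pt]
(\In2)  & I(A\lon B|C)=I(B\lon D|C)=0 &\Ra& \ing\ge0,\\[2pt]
(\In3)  & I(A\lon B|C)=H(C|A,B)=0     &\Ra& \ing\ge0,\\[2pt]
(\In4') & I(A\lon D|C)=I(A\lon C|D)=0 &\Ra& \ing\ge0,\\[2pt]
(\In5') & I(B\lon C|D)=I(C\lon D|B)=0 &\Ra& \ing\ge0.
\end{array}
\]
The other three involve a fifth variable $E$:
\[
\begin{array}{lrcl}
(\In4) & I(A\lon D|C)=I(A\lon C|D)=0 &\Ra& \ing+I(A\lon C|E)+I(A\lon E|C)\ge0,\\[2pt]
(\In5) & I(B\lon C|D)=I(C\lon D|B)=0 &\Ra& \ing+I(B\lon C|E)+I(C\lon E|B)\ge0,\\[2pt]
(\In6) & I(B\lon C|D)=I(C\lon D|B)=0 &\Ra& \ing+I(C\lon D|E)+I(C\lon E|D)\ge0.
\end{array}
\]
Inequality $(\In1)$, which is~\eqref{eq:zy}, comes from~\cite{ZY97}, $(\In2)$
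from~\cite{Matus99}, and $(\In3)$ from~\cite{KR11}. The remaining ones are
implicit in~\cite{Matus07}.

\section{Why Three Biased Bits are Enough}\label{sec:main}

\begin{theorem}[Kaced--Romashchenko, \cite{KR13}]\label{th:main}
Each of $(\In1)$--$(\In6)$, $(\In4')$ and $(\In5')$ is essentially conditional.
\end{theorem}

\subsection{The entropy of a rare event}

Fix $\eps\in(0,\frac12)$. Let $X,Y,Z$ be independent bits, each equal to $1$
with probability $\eps$, and put
\[
R=X\wedge Y,\qquad \ell=\eps^2\ln(1/\eps).
\]

\begin{lemma}\label{lem:rare}
The following bounds hold:
\begin{itemize}
\item[(a)] $H(R)\ge2\ell$;
\item[(b)] $H(R|T)\le\ell+2\eps^2$ if $T$ is one of the bits
  $X$, $Y$, $X\vee Y$, $X\vee Z$, $Y\vee Z$;
\item[(c)] $H(R|T)\ge\ell$ if $T$ is one of the pairs
  $(Y,\,X\vee Y)$, $(X\vee Z,\,Y\vee Z)$, $(Z,\,X\vee Z)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For any random variable $T$, let $p_t=\prob[R=1\,|\,T=t]$. By definition,
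\[
H(R|T)=\sum_t\prob[T=t]\,p_t\ln\frac1{p_t}
      +\sum_t\prob[T=t]\,(1-p_t)\ln\frac1{1-p_t}.
\]
The weights $\prob[T=t]\,p_t$ in the first sum add up to $\prob[R=1]=\eps^2$.
The second sum lies between $0$ and $\eps^2$, because
$0\le(1-p)\ln\frac1{1-p}\le p$. So it is enough to bound the nonzero
numbers~$p_t$.

(a) For constant $T$ we have $p_t=\eps^2$.

(b) Here $R=1$ forces $T=1$, and $\prob[T=1]\le2\eps$. Thus $p_0=0$ and
$p_1\ge\eps/2$, which gives $H(R|T)\le\eps^2\ln(2/\eps)+\eps^2\le\ell+2\eps^2$.

(c) We check that $p_t\le\eps$ for all $t$. For the first two pairs, $R=1$
forces $T=(1,1)$. This value has probability at least $\eps$, since it occurs
whenever $Y=1$ (first pair) or $Z=1$ (second pair). The third pair is
independent of $Y$, and $R\le Y$, so $p_t\le\prob[Y=1]=\eps$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{Claim 1.} For $(A,B,C,D)=(X,\ Y,\ R,\ X\vee Y)$ we have
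$\ing\le4\eps^2-\ell$, and each constraint term of $(\In1)$, $(\In3)$ and
$(\In5')$ is at most $4\eps^2$.

\begin{IEEEproof}
Clearly $I(A\lon B)=H(C|A,B)=0$. If $A=0$ then $C=0$, and if $A=1$ then $D=1$.
Hence $I(C\lon D|A)=0$, and by symmetry $I(C\lon D|B)=0$. Lemma~\ref{lem:rare}
now gives
\begin{align*}
\ing=-I(C\lon D)&=H(R|D)-H(R)\le2\eps^2-\ell,\\
I(B\lon C|D)&=H(R|D)-H(R|B,D)\le2\eps^2,\\
I(A\lon B|C)&=H(R|A)+H(R|B)-H(R)\le4\eps^2 .
\end{align*}
The last equality uses $H(A,B,C)=H(A)+H(B)$.
\end{IEEEproof}

\smallskip

\emph{Claim 2.} For $(A,B,C,D)=(R,\ Z,\ X\vee Z,\ Y\vee Z)$ we have
$\ing\le4\eps^2-\ell$, and each of $I(A\lon B|C)$, $I(A\lon D|C)$,
$I(A\lon C|D)$ is at most $2\eps^2$.

\begin{IEEEproof}
Each of the three quantities is an entropy from Lemma~\ref{lem:rare}(b) minus an
entropy from Lemma~\ref{lem:rare}(c), so it is at most $2\eps^2$. Since $X,Y,Z$
are independent, $I(A\lon B)=I(C\lon D|B)=0$. Finally,
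$I(A\lon C)=H(R)-H(R|C)\ge\ell-2\eps^2$, and~\eqref{eq:mask} yields
\[
\ing=I(A\lon C|D)-I(A\lon C)\le4\eps^2-\ell,
\]
as claimed.
\end{IEEEproof}

\smallskip

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
For $(\In1)$, $(\In3)$ and $(\In5')$ take the quadruple of Claim~1. For
$(\In4')$ take the quadruple of Claim~2, and for $(\In2)$ take the same
quadruple with $A$ and $B$ exchanged. In every case the two constraint terms
$\beta_1,\beta_2$ lie in $[0,4\eps^2]$. Therefore, for any reals
$\lambda_1,\lambda_2$,
\begin{equation}\label{eq:final}
\ing+\lambda_1\beta_1+\lambda_2\beta_2
\le\eps^2\Bigl(4+4|\lambda_1|+4|\lambda_2|-\ln\frac1\eps\Bigr),
\end{equation}
which is negative for small enough $\eps$.

For the inequalities with five variables, set $E=D$ in $(\In4)$ and $(\In5)$,
and $E=B$ in $(\In6)$. Each conclusion becomes $\ing+\beta_1+\beta_2\ge0$, where
$\beta_1,\beta_2$ are the constraint terms of $(\In4')$ or $(\In5')$. It remains
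to apply~\eqref{eq:final} with $\lambda_i+1$ in place of~$\lambda_i$.
\end{IEEEproof}

\subsection{A stronger form of Theorem~\ref{th:main}}

Each quadruple keeps several constraint terms small simultaneously, so we have
proved slightly more.

\begin{corollary}\label{cor:strong}
The inequality $\ing\ge0$ is essentially conditional under each of the following
two systems of constraints:
\begin{gather*}
I(A\lon B)=I(A\lon B|C)=I(C\lon D|B)=I(A\lon C|D)=I(B\lon C|D)=H(C|A,B)=0,\\
I(A\lon B)=I(A\lon B|C)=I(C\lon D|B)=I(A\lon C|D)=I(A\lon D|C)=0.
\end{gather*}
\end{corollary}

\begin{IEEEproof}
Both implications are true by $(\In1)$. All terms of the first system are at
most $4\eps^2$ for the quadruple of Claim~1, where $I(A\lon C|D)=I(B\lon C|D)$
by symmetry. All terms of the second are at most $2\eps^2$ for the quadruple of
Claim~2. We conclude as in~\eqref{eq:final}.
\end{IEEEproof}

\begin{remark}
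Studen\'y~\cite{Studeny} proved that $I(A\lon C|D)=I(B\lon C|D)=0$ implies
$\ing\ge0$. Both constraints belong to the first system above, so this
inequality is essentially conditional as well. This recovers the result of
Boege~\cite[Section~4]{Boege}.
\end{remark}

\section{Conclusion}

All eight inequalities of Kaced and Romashchenko, and that of Studen\'y, are
essentially conditional because of the gap between $\eps^2\ln(1/\eps)$ and
$\eps^2$ in the entropy of one rare event. Our examples do not replace the
finite field construction of~\cite{KR13} in its other uses, such as showing that
$(\In1)$ and $(\In3)$ fail for almost entropic points.

We leave two questions unanswered:
\begin{itemize}
\item Can one family of quadruples serve all the cases, if the exchanges
$A\leftrightarrow B$ and $C\leftrightarrow D$ are allowed?
\item Is $\ing\ge0$ still essentially conditional when $I(A\lon C|D)$,
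$I(A\lon D|C)$, $I(B\lon C|D)$ and $I(B\lon D|C)$ are all required to vanish?
This question is due to G\'omez, Mej\'ia and Montoya, see~\cite{BB}. Each of our
quadruples controls two of the four terms.
\end{itemize}

\section{Appendix}

We recall why the eight inequalities are true; nothing here is new. The first
three arguments use the method of~\cite{ZY97,Matus99,KR11}. The last two use the
double Markov property, which was applied to these inequalities
in~\cite{KR13,Studeny}. Since mutual information is non-negative,
$(\In4)$--$(\In6)$ follow from $(\In4')$ and $(\In5')$.

Let $p$ denote the distribution of $(A,B,C,D)$ and its marginals, and let
\[
q(a,b,c,d)=\frac{p(a,c,d)\,p(b,c,d)}{p(c,d)},
\]
with $0/0=0$. The distribution $q$ agrees with $p$ on $(A,C,D)$ and on
$(B,C,D)$. By Jensen's inequality, $\sum q\ln(q/r)\ge0$ for every $r\ge0$ that
has total mass at most $1$ and is positive on the support of~$q$.

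\begin{IEEEproof}[Proof of $(\In1)$]
Take
\[
r=\frac{p(a,c)\,p(b,c)}{p(c)\,p(a)\,p(b)}\cdot\frac{p(a,d)\,p(b,d)}{p(d)}.
\]
By the constraints, the first factor equals $p(c|a,b)$, so $r$ has mass $1$.
Expanding the logarithm, we get $0\le\sum q\ln(q/r)=\ing-I(A\lon B)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of $(\In3)$]
Take $r=p(a,d)\,p(b,d)/p(d)$ if $p(a,b,c)>0$, and $r=0$ otherwise. The mass of
$r$ is at most $1$ because $H(C|A,B)=0$. On the support of $q$ we have
$p(a,c)\,p(b,c)>0$, so $r>0$ there because $I(A\lon B|C)=0$. Hence
$0\le\sum q\ln(q/r)=\ing-I(A\lon B|C)-H(C|A,B)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of $(\In2)$]
The constraint $I(B\lon D|C)=0$ gives $q=p(a,c,d)\,p(b|c)$, and then
$I(A\lon B|C)=0$ gives $q(a,b,c)=p(a,b,c)$. So $\ing$ has the same value for $p$
and for $q$. In the identity
\[
\ing=I(A\lon B|C)+I(A\lon B|D)+I(C\lon D|A,B)-I(A\lon B|C,D)
\]
the last term vanishes for $q$, and the other terms are non-negative.
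\end{IEEEproof}

\begin{IEEEproof}[Proof of $(\In4')$]
Let $W$ be the conditional distribution of $A$ given $(C,D)$, regarded as a
random variable. Then $I(A\lon C,D|W)=0$. By the constraints, $W$ is a function
of $C$ and also a function of $D$. Hence
\[
I(A\lon C)=I(A\lon W)\le I(A\lon B)+H(W|B)\le I(A\lon B)+I(C\lon D|B),
\]
and $\ing\ge0$ by~\eqref{eq:mask}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of $(\In5')$]
Let $W$ be the conditional distribution of $C$ given $(B,D)$. As before,
$I(C\lon B,D|W)=0$, and $W$ is a function of $B$ and also of $D$. Hence
\[
I(C\lon D)=I(C\lon W)\le I(A\lon W)+I(C\lon W|A)\le I(A\lon B)+I(C\lon D|A),
\]
which gives $\ing\ge0$.
\end{IEEEproof}

\end{document}
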